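\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Burr's conjecture holds for almost all trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For an oriented tree $T$ on $k$ vertices, let $f(T)$ be the least chromatic number that forces a copy of $T$ in an oriented graph. Burr (1980) conjectured that $f(T)\le 2k-2$, and Fan, Lu and Chen (2026) proved that $f(T)=O(k\log k)$. We prove the conjecture, in the stronger form $f(T)\le(2-c)k$, for every large oriented tree of maximum degree at most $0.49k$ and diameter at most $ck/\log k$, where $c>0$ is an absolute constant. In particular, it holds for all orientations of almost all trees. Without any condition on degrees or diameter, we prove the asymptotic form $f(T)\le(2+o(1))k$ whenever the directed paths of $T$ have length $o(k/\log^5k)$.

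\vskip 2mm
\noindent\textbf{AMS classification:} 05C20; 05C15; 05C05; 05D40\\[1mm]
\noindent\textbf{Keywords:} Burr's conjecture; Oriented tree; Chromatic number; Absorbing set; Stability
\end{abstract}

\section{Introduction}

We work with finite oriented graphs, that is, orientations of simple graphs. The chromatic number $\chi(D)$ and the diameter of an oriented graph $D$ refer to its underlying graph. We write $|D|$ for the number of vertices, and abbreviate $\chi(D[U])$ to $\chi(U)$. For a sign $\sigma\in\{+,-\}$, a \emph{$\sigma$-neighbour} is an out-neighbour if $\sigma=+$ and an in-neighbour if $\sigma=-$. The symbols $N^\pm$, $d^\pm$ and $\Delta^\pm$ have their usual meanings, and $\log$ has base $2$.

Given an oriented tree $T$, let $f(T)$ be the least integer such that every oriented graph $D$ with $\chi(D)\ge f(T)$ contains $T$. Tournaments show that $f(T)\ge|T|$. In 1980, Burr proved that $f(T)$ is at most quadratic in $|T|$ and made the following conjecture.

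\begin{conjecture}[Burr \cite{Burr}]\label{conj}
Every oriented tree $T$ on $k\ge2$ vertices satisfies $f(T)\le2k-2$.
\end{conjecture}

The bound cannot be lowered for the out-star, which is missing from the regular tournaments on $2k-3$ vertices. Addario-Berry, Havet, Linhares Sales, Reed and Thomass\'e \cite{AHLRT} halved Burr's estimate, and Bessy, Gon\c{c}alves and Reinald \cite{BGR} reduced it to $O(k^{3/2})$. Recently Fan, Lu and Chen \cite{FLC} obtained $f(T)\le31\log(k!)$. Call $S\subseteq V(D)$ \emph{$b$-absorbing} if each vertex outside $S$ has at least $b$ out-neighbours in $S$, and \emph{absorbing} if it is $1$-absorbing. Their proof adds one leaf at a time by means of the following result.

\begin{theorem}[Fan, Lu and Chen \cite{FLC}]\label{thm:FLC}
If $\Delta^+(D)\le d$, then some absorbing set $S$ of $D$ satisfies $\chi(S)\le31\log(d+2)$.
\end{theorem}

Conjecture~\ref{conj} itself has been verified for some special families. These include stars \cite{Burr}, directed paths (the Gallai--Hasse--Roy--Vitaver theorem), paths with two or three blocks \cite{AHT,BGR}, and antidirected trees \cite{RS,SSW}. Together they form a vanishing proportion of all oriented trees.

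Much more is known when the host is a tournament. There the conjecture is due to Sumner, and K\"uhn, Mycroft and Osthus \cite{KMO} proved it for large $k$. Mycroft and Naia \cite{MN} showed that almost every oriented tree on $k$ vertices lies in every tournament on $k$ vertices.

In this paper we prove Burr's conjecture for all large trees of small diameter, apart from those in which almost every vertex is adjacent to one of two fixed vertices. The main result is the following.

\begin{theorem}\label{thm:main}
For every $\delta>0$ there are $c>0$ and $k_0$ with the following property. If $T$ is an oriented tree on $k\ge k_0$ vertices with diameter at most $ck/\log k$ and $\Delta^+(T)+\Delta^-(T)\le(1-\delta)k$, then $f(T)\le(2-c)k$.
\end{theorem}

With probability tending to $1$, a uniformly random labelled tree on $k$ vertices has diameter at most $k^{2/3}$ and maximum degree at most $\log k$ \cite{Moon,RenyiSzekeres}. This gives the statement in the title.

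\begin{corollary}
For a $1-o(1)$ proportion of the labelled trees on $k$ vertices, every orientation satisfies Conjecture~\ref{conj}.
\end{corollary}

Our second result puts no restriction on the underlying tree.

\begin{theorem}\label{thm:asym}
For every $\eps>0$ there is $C$ with the following property. Let $T$ be an oriented tree on $k\ge2$ vertices whose directed paths have at most $\beta$ arcs. Then every subtree $T'$ of $T$ satisfies
\[
f(T)\le f(T')+(2+\eps)(k-|T'|)+C\beta\log^5k .
\]
In particular, $f(T)\le(2+o(1))k$ if $\beta=o(k/\log^5k)$.
\end{theorem}

The out-star shows that the constant $2$ is optimal here. A random orientation of any tree has $\beta\le3\log k$ with probability tending to $1$. So Conjecture~\ref{conj} holds asymptotically for almost every orientation of every tree.

Both theorems rest on an asymptotically sharp bound for $b$-absorbing sets. Iterating Theorem~\ref{thm:FLC} would cost $O(b\log d)$ colours. We show that the logarithm has to be paid only once.

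\begin{theorem}\label{thm:absorb}
For every $\eps>0$ there is $C$ such that, for all integers $b,d\ge1$, every oriented graph $D$ with $\Delta^+(D)\le d$ has a $b$-absorbing set $S$ with
$\chi(S)\le(2+\eps)b+C\log(d+2)$.
\end{theorem}

The factor $2$ is needed: in a regular tournament on $b^2$ vertices with $b$ odd, counting the arcs that enter a $b$-absorbing set $S$ gives $|S|\ge(2-o(1))b$. Theorem~\ref{thm:main} nevertheless gets below $2$ by a stability argument. If the absorbing set really needs almost $2b$ colours, then it contains almost regular tournaments on almost $2b$ vertices, and these have room for more than $b$ vertices of the tree.

\begin{remark}
We do not prove Conjecture~\ref{conj} in full. For trees with directed paths of nearly linear length we do not obtain even its asymptotic form. Moreover, the exact bound for the trees excluded by our degree condition would essentially settle the conjecture for all arborescences, whatever their depth. Indeed, let $A$ be a tree with all arcs directed towards its root, and form $T$ by adding $b$ out-leaves at the root. Take an $A$-free oriented graph of chromatic number $f(A)-1$, and add all arcs from it to a regular tournament on $2b-1$ vertices. The result is $T$-free. Hence $f(T)\le2|T|-2$, for a single value of $b$, implies $f(A)\le2|A|-1$.
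\end{remark}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

In this section we assume Theorem~\ref{thm:absorb} and its stability version, Theorem~\ref{thm:stable} below. Both are proved in Section~\ref{sec:absorb}.

A new leaf is a \emph{$\sigma$-leaf} if it is a $\sigma$-neighbour of the vertex to which it is attached. The first lemma is the leaf extension of \cite{FLC}, carried out for many leaves at once.

\begin{lemma}\label{lem:leaves}
For every $\eps>0$ there is $C$ such that the following holds for all $k\ge2$, $b\ge1$ and $\sigma\in\{+,-\}$. Every oriented graph $D$ has a set $S$ with $\chi(S)\le(2+\eps)b+C\log k$ such that any tree in $D-S$ can be extended in $D$ by up to $b$ new $\sigma$-leaves at arbitrarily prescribed vertices, provided that the resulting tree has at most $k$ vertices.
\end{lemma}

\begin{proof}
By symmetry let $\sigma=+$. Put $L=\{v:d^+_D(v)<k\}$, and let $S$ be a $b$-absorbing set of $D[L]$ given by Theorem~\ref{thm:absorb}. First embed greedily in $S$ the leaves prescribed at vertices of $L$. The other leaves are prescribed at vertices with at least $k$ out-neighbours, so they can be embedded afterwards.
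\end{proof}

We call $S$ a \emph{$(\sigma,b)$-layer}. Let $T'$ be a subtree of $T$, where $|T|\le k$, and suppose that every vertex of $T$ is within distance $t$ of $T'$. Then $2t$ applications of the lemma give
\begin{equation}\label{eq:strip}
f(T)\le f(T')+(2+\eps)(|T|-|T'|)+2Ct\log k .
\end{equation}

To improve on the factor $2$ we use the following theorem.

\begin{theorem}[Kelly and Postle \cite{KP}]\label{thm:KP}
There is $\eps_0\in(0,1)$ such that the following holds for all large $r$. If $\omega\le r-\log^{10}r$, then every $r$-critical graph with no clique on $\omega+1$ vertices has average degree at least $(1+\eps_0)(r-1)-\eps_0\omega-1$.
\end{theorem}

For the rest of the paper we fix
\[
\gamma=10^{-6},\qquad \theta=\eps_0\gamma/4,\qquad \alpha=\theta/50 .
\]

\begin{lemma}\label{lem:clique}
The following hold for every sufficiently large real $d$.
\begin{enumerate}[label=\textup{(\roman*)}]
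\item If every subgraph of $D$ has average degree at most $2d$ and $\chi(D)\ge(2-\theta)d$, then $D$ contains a tournament on more than $(2-\gamma)d$ vertices. The first hypothesis holds in particular if $\Delta^+(D)\le d$.
\item Let $K$ be a tournament with $|K|\ge(2-10\gamma)d$ and $\Delta^+(K)\le d$. Then all vertices of $K$ have in-degree at least $0.99d$, and all but at most $d/500$ have out-degree at least $0.99d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that (i) fails. Put $r=\chi(D)\le2d+1$ and $\omega=\lfloor(2-\gamma)d\rfloor$, so that $r-\omega\ge\gamma d/2$. By Theorem~\ref{thm:KP}, an $r$-critical subgraph has average degree at least $(2-\theta)d+\eps_0\gamma d/2-3>2d$, a contradiction.

In (ii), every in-degree is at least $|K|-1-d\ge0.99d$. The nonnegative numbers $d-d_K^+(v)$ have sum $|K|(d-(|K|-1)/2)\le20\gamma d^2$. So at most $2000\gamma d=d/500$ of them exceed $d/100$.
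\end{proof}

We also use the following observation, which holds because a set $Y$ spans at most $|Y|^2/2$ arcs.
\begin{equation}\label{eq:third}
\parbox{0.82\textwidth}{For each sign $\sigma$, at least $|Y|/3$ vertices of $Y$ have at most $3|Y|/4$ $\sigma$-neighbours in $Y$.}
\end{equation}

Say that $y$ is \emph{$a$-central} in a set $S$ if $y$ lies in a tournament in $D[S]$ in which it has at least $0.9a$ in-neighbours and at least $0.9a$ out-neighbours.

\begin{theorem}\label{thm:stable}
For every integer $q\ge2$ there is $C$ with the following property. Let $d\ge1$ and $a\ge C\log(d+2)$ be integers, and let $\Delta^+(D)\le d$. Then $D$ has disjoint sets $S_1,\dots,S_q$ with $\chi(S_i)\le(2-\theta/2)a$ such that each vertex $v$ outside their union satisfies, for all but at most one $i$, one of the following:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $v$ has at least $a$ out-neighbours in $S_i$;
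\item $v$ has at least $0.99a$ out-neighbours that are $a$-central in $S_i$.
\end{enumerate}
\end{theorem}

We now give three ways of saving colours. A path $x_0x_1\cdots x_r$ has \emph{type} $\sigma_1\cdots\sigma_r$ if each $x_i$ is a $\sigma_i$-neighbour of $x_{i-1}$. To \emph{attach} it to a tree means to identify $x_0$ with a vertex of that tree. Reversing all arcs of a tree does not change $f$, so each lemma also holds with the signs reversed.

\begin{lemma}\label{lem:pendant}
There is an absolute constant $C$ with the following property. Let $T$ be obtained from $T'$ by attaching $m$ paths at vertices of $T'$, either all of type $++$ or all of type $+-+$. If $k\ge\max\{|T|,2\}$, then
\[
f(T)\le f(T')+2(|T|-|T'|)-\alpha m+C\log k .
\]
\end{lemma}

\begin{proof}
Let $r\in\{2,3\}$ be the length of the paths, and put $q=\lceil8/\theta\rceil$ and $\eps=\theta/200$. By \eqref{eq:strip}, we may assume that $m/\log k$ exceeds any given constant. Choose an even integer $a$ with $m/(7q)\le a\le m/(6q)$, and put $n=(q-1)a$.

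Consider the sequence
\[
(-,\tfrac n2),\ (+,\tfrac n2),\ (-,\tfrac n2),\ (+,\tfrac n2),\ (+,m-n),\ (-,m-n),\ (+,m-n),
\]
omitting the terms of sign $-$ if $r=2$. Its second coordinates sum to $rm-n$. Given a host $D$, successively delete layers with these parameters, from the last term to the first, and call the remaining graph $D'$. A tree in $D'$ can then be extended by using the layers from first to last.

Let $L=\{v\in V(D'):d^+_{D'}(v)<k\}$, and apply Theorem~\ref{thm:stable} to $D'[L]$. Since $2a\le\theta qa/4$, the layers and the sets $S_1,\dots,S_q$ together need at most
\[
(2+\eps)(rm-n)+(2-\tfrac\theta2)qa+O(\log k)\le2rm+3\eps m-\tfrac{\theta}{28}m+O(\log k)
\]
colours, which is at most $(2r-\alpha)m+O(\log k)$. So it suffices to extend an arbitrary copy of $T'$ in $D'-\bigcup_iS_i$ to a copy of $T$.

The \emph{start} of a path is the image of the vertex at which it is attached. Call a path \emph{$i$-plain} if its start lies outside $L$ or satisfies (a) for $i$, and \emph{$i$-rich} if its start satisfies (b) for $i$. Each path is $i$-plain or $i$-rich for all but at most one $i$. Hence there are $q-1$ indices $i$ for which at least $m/2\ge3qa$ paths are $i$-plain or $i$-rich. For each such $i$, choose a group of $a$ paths that are all $i$-plain or all $i$-rich, so that the groups are disjoint.

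Consider an $i$-rich group and put $j=\lceil a/100\rceil$. For $a-j$ of its paths, embed the first arc so that the heads are distinct $a$-central vertices of $S_i$. Let $Y$ be the set of these heads, and let $\sigma$ be the second sign of the type. By \eqref{eq:third}, there are $j$ vertices $y\in Y$ each having at least $0.15a$ pairwise adjacent $\sigma$-neighbours in $S_i\setminus Y$. We complete the corresponding $j$ paths one at a time, using at most $2j$ further vertices in all. If $r=2$, take an unused such neighbour of $y$. If $r=3$, take two, and name them $z,w$ so that $z\to w$. Now $j$ paths of the group are complete, $j$ are untouched, and the others have exactly their first arc embedded.

For an $i$-plain group, embed the first arcs of the paths starting in $L$ into $S_i$. When this has been done for all groups, embed greedily in $D'$ the first arcs of the remaining paths of the plain groups.

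Among the $n$ grouped paths, for some $J\le n/2$, there are now $J$ complete paths, $J$ untouched paths, and $n-2J$ paths with one arc embedded. Split the last class into two halves of size $n/2-J$. Suppose that $r=3$. The first layer supplies the second arcs of the first half. The second layer supplies their last arcs, together with the first arcs of the $J$ untouched paths. Exactly $n/2$ grouped paths are now incomplete, each with one arc embedded, and the next two layers complete them. The last three layers supply the $m-n$ ungrouped paths. If $r=2$, do the same without the steps of sign $-$.
\end{proof}

\begin{lemma}\label{lem:hubs}
Let $b$ be sufficiently large, and let $T$ be obtained from $T'$ by adding $b$ out-leaves, at most $b/2$ of them at any one vertex. If $f(T')\le\alpha b$, then $f(T)\le2|T|-\alpha b$.
\end{lemma}

\begin{proof}
Put $n=|T|$. Since $|T'|\le f(T')$, we have $b+1\le n\le(1+\alpha)b$. It suffices to find $T$ in every $D$ with $\chi(D)\ge(2-\alpha)b$. Let $L=\{v:d^+_D(v)<n\}$. A copy of $T'$ in $D-L$ extends greedily, so we may assume that
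$\chi(L)\ge(2-2\alpha)b\ge(2-\theta)n$.
Lemma~\ref{lem:clique} gives a tournament $K$ in $D[L]$ in which all but at most $n/500$ vertices have in- and out-degree at least $0.99n$. Call these vertices \emph{typical}. All neighbourhoods below are taken in $K$.

Call two typical vertices $u,v$ \emph{close} if $|N^+(u)\cup N^+(v)|<n$. Fix $u$ and put $U=N^+(u)$. If $v$ is close to $u$, then both $N^+(v)\setminus U$ and $U\setminus N^+(v)$ have fewer than $0.01n$ elements. So the vertices outside $U$ that are close to $u$ span a tournament with out-degrees below $0.01n$, and those inside $U$ span one with in-degrees below $0.01n$. Thus at most $0.04n+2$ vertices are close to $u$.

Construct an embedding $\varphi$ of $T'$ in the typical vertices by starting anywhere and adding one leaf at a time, choosing each image uniformly among the admissible ones. There are always at least $0.98n$ choices. Hence any two given vertices of $T'$ have close images with probability at most $1/20$. Let $w(p)$ be the number of new leaves at $p$. Then we can choose $\varphi$ so that
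\begin{equation}\label{eq:close}
\sum w(p)w(p')\le b^2/20,
\end{equation}
where the sum is over ordered pairs of distinct vertices with close images.

Suppose that the leaves cannot be added. By Hall's theorem, there is $P\subseteq V(T')$ such that the vertices of $\varphi(P)$ together have fewer than $w(P)=\sum_{p\in P}w(p)$ out-neighbours outside $\varphi(T')$. Then $w(P)>0.99n-|T'|\ge0.98b$. Also $\varphi(P)$ has fewer than $b+|T'|=n$ out-neighbours in all, so its vertices are pairwise close. The sum in \eqref{eq:close} is therefore at least $w(P)(w(P)-b/2)>0.4b^2$, a contradiction.
\end{proof}

The third saving uses the theorem of Riordan and Scott \cite{RS} and of Santos, Stein and Williams \cite{SSW}: a digraph with $n$ vertices and more than $(t-1)n$ arcs contains every antidirected tree with $t$ arcs. Here a tree is \emph{antidirected} if each of its vertices is a source or a sink.

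\begin{lemma}\label{lem:spider}
Let $b$ be sufficiently large, and let $T$ consist of $b$ paths of type $+-$ attached to a single vertex. Then $f(T)\le2|T|-\alpha b$.
\end{lemma}

\begin{proof}
Put $d=2b$. It suffices to rule out a $T$-free $D$ with $\chi(D)\ge(2-\theta)d$. As $T$ is antidirected with $d$ arcs, every subgraph of such a $D$ has average degree at most $2d$. By Lemma~\ref{lem:clique}(i), $D$ contains a tournament $K$ with $|K|>(2-\gamma)d$.

Let $x$ have maximum out-degree in $K$, and put $Y=N^+_K(x)$, so that $|Y|\ge0.99d$. Any $b$ disjoint arcs of $K-x$ with heads in $Y$ give a copy of $T$. If $|Y|\ge d$, we obtain them by pairing vertices of $Y$. Otherwise Lemma~\ref{lem:clique}(ii) applies. By \eqref{eq:third}, at least $|Y|/3$ vertices of $Y$ then have at least $d/5$ in-neighbours outside $Y\cup\{x\}$. Match $j=\lceil d/20\rceil$ of them to distinct such in-neighbours, and pair up the rest of $Y$. This gives $j+\lfloor(|Y|-j)/2\rfloor\ge b$ arcs as required.
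\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{thm:main}]
Assume that $\delta<1$, and put $\nu=\alpha\delta/100$, $\mu=\alpha\nu/100$ and $\eps=\alpha\mu/100$. Let $h$ be the diameter of $T$. Implicit constants depend only on $\delta$, and we take $c\le\eps$ so small that each term $O(h\log k)$ below is at most $\eps k$. It suffices to prove that
\begin{equation}\label{eq:goal}
f(T)\le(2+\eps)k-\alpha\mu k/4+O(h\log k).
\end{equation}
By \eqref{eq:strip}, every subtree $R$ of $T$ satisfies
\begin{equation}\label{eq:sub}
f(R)\le(2+\eps)|R|+O(h\log k)\le3|R|+\eps k .
\end{equation}
Root $T$ arbitrarily. Let $R$ be the subtree consisting of the root and all vertices with a grandchild. Let $H$ be the set of vertices outside $R$ that have a child. Their parents lie in $R$.

\medskip\noindent\textbf{Case 1.} $|R|\ge\mu k$.

Choose a residue $\rho$ such that at least $\mu k/4$ non-root vertices of $R$ have depth congruent to $\rho$ modulo $3$. For each such vertex $y$, take its parent $x$ and a descending path $yzw$. Either $xyz$ is directed, or $yzw$ is directed, or $xyzw$ is antidirected. Select one subpath accordingly. Read downwards, it has type $++$, $--$, $+-+$ or $-+-$.

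Build $T$ from its root in at most $h$ stages. Each stage adds at most three consecutive levels, and a new stage begins at every positive depth congruent to $\rho$. Within a stage, first add those vertices $y$ at which a selected path begins. Next attach the selected paths, one type at a time. Finally add the remaining vertices of these levels. We apply Lemma~\ref{lem:pendant} to the middle step and \eqref{eq:strip} with $t\le3$ to the other two. Each vertex costs at most $2+\eps$, each selected path saves $\alpha$, and each stage costs a further $O(\log k)$. This gives \eqref{eq:goal}.

\medskip
In the remaining cases, we find a subtree $T'$ with
\begin{equation}\label{eq:save}
f(T')\le(2+\eps)|T'|-\alpha\nu k/8+O(h\log k).
\end{equation}
Together with \eqref{eq:strip}, this implies \eqref{eq:goal}.

\medskip\noindent\textbf{Case 2.} $|R|<\mu k$ and $|H|\ge\nu k$.

For each $y\in H$, choose a path $xyz$ where $x$ is its parent and $z$ is a child. After reversing $T$ if necessary, some $m\ge\nu k/4$ of these paths all have type $++$ or all have type $+-$. For type $++$, attach them to $R$ and use Lemma~\ref{lem:pendant} and \eqref{eq:sub}.

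Suppose that they have type $+-$. If more than $m/2$ of them begin at the same vertex, apply Lemma~\ref{lem:spider} to the union of those paths. Otherwise add only their middle vertices to $R$. Since $f(R)\le4\mu k\le\alpha m$ by \eqref{eq:sub}, Lemma~\ref{lem:hubs} applies. Each alternative gives \eqref{eq:save}.

\medskip\noindent\textbf{Case 3.} $|R|<\mu k$ and $|H|<\nu k$.

The subtree $R'$ on $V(R)\cup H$ has at most $2\nu k$ vertices, and $T$ arises from it by adding leaves. Let $b^\sigma$ be the number of added $\sigma$-leaves, and $m^\sigma$ the largest number of them at one vertex. Then
\[
(b^+-m^+)+(b^--m^-)\ge k-2\nu k-(1-\delta)k\ge\delta k/2 .
\]
So we may assume that $b^+-m^+\ge\delta k/4$. If $m^+>b^+/2$, discard out-leaves at the vertex that has $m^+$ of them until $b^+-m^+$ remain there. In either case we are left with $b\ge\delta k/4$ out-leaves, at most $b/2$ at any vertex. As $f(R')\le7\nu k\le\alpha b$, Lemma~\ref{lem:hubs} gives \eqref{eq:save}.
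\end{proof}

\section{Proof of Theorem~\ref{thm:asym}}

As in \cite{BGR}, we remove leaves while there are many of them, and then split what remains into few paths. The work lies in attaching one long path at a cost of $2+\eps$ colours per arc.

\begin{lemma}\label{lem:path}
For every $\eps>0$ there is $C$ with the following property. Let $T$ be obtained from $T'$ by attaching a path $Q$ with $l\ge1$ arcs whose directed subpaths have at most $\beta$ arcs. If $|T|\le k$, then
$f(T)\le f(T')+(2+\eps)l+C\beta\log^4k$.
\end{lemma}

\begin{proof}[\bfseries Proof of Theorem~\ref{thm:asym}]
Let $C_1$ be the constant of Lemma~\ref{lem:leaves} for $\eps/2$, and put $M=4C_1\eps^{-1}\log k$. Starting from $T$, as long as the current tree has more than $M$ leaves outside $T'$, delete $b\ge M/2$ such leaves of the same sign. By Lemma~\ref{lem:leaves}, this lowers $f$ by at most $(2+\eps)b$. The final tree arises from $T'$ by successively attaching at most $M$ paths, and we apply Lemma~\ref{lem:path} to each.
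\end{proof}

In the rest of this section we number $Q$ from its free end. Thus $Q=x_lx_{l-1}\cdots x_0$ is attached at $x_l$, and $x_{j-1}$ is a $\sigma_j$-neighbour of $x_j$. Call $e\in\{0,\dots,l\}$ a \emph{turn} if $e\in\{0,l\}$ or $\sigma_e\ne\sigma_{e+1}$.

Let $H$ be an oriented graph in which each vertex $u$ is given a turn $p(u)$. A \emph{$j$-path} of $u$ is a path $u_ju_{j-1}\cdots u_i$ in $H$, possibly with $i=j$, such that $u_j=u$, $p(u_i)=i$, and each $u_{t-1}$ is a $\sigma_t$-neighbour of $u_t$. The next lemma colours $H$ so that, with few exceptions, vertices with late colours have $j$-paths for large $j$. It holds for every sign sequence.

\begin{lemma}\label{lem:graded}
There is a map $\tau\ge p$ from $V(H)$ to the turns such that, for all consecutive turns $e<e'$,
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\chi(\{u:\tau(u)=e\})\le2(e'-e)$;
\item for $e<j\le l$, the vertices $u$ with $p(u)\le e\le\tau(u)$ that have no $j$-path induce a subgraph of chromatic number at most $6(j-e)$.
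\end{enumerate}
\end{lemma}

\begin{proof}
We use a peeling procedure modelled on the treatment of directed paths in \cite{BGR}. Recall that an acyclic digraph has a \emph{kernel}, that is, a stable absorbing set.

Let $F\subseteq V(H)$, and let $B_0$ be an acyclic absorbing set of $H[F]$. For $t=0,\dots,n-1$, let $K_t$ be a kernel of $H[B_t]$. Among the vertices of $F\setminus(K_0\cup\dots\cup K_t)$ with an out-neighbour in $K_t$, choose a maximal acyclic set $B_{t+1}$ containing $B_t\setminus K_t$. Then
\begin{equation}\label{eq:peel}
\parbox{0.82\textwidth}{every vertex of $F\setminus(K_0\cup\dots\cup K_t\cup B_{t+1})$ has an out-neighbour in $B_t\cap B_{t+1}$, or has both an in- and an out-neighbour in $B_{t+1}$.}
\end{equation}
Indeed, by induction such a vertex has an out-neighbour in $B_t$. If this neighbour is in $K_t$, then by maximality the vertex closes a directed cycle with $B_{t+1}$. The procedure outputs $K=\bigcup_{t<n}K_t$ and $B_n$. Note that $\chi(K)\le n$ and $B_0\subseteq K\cup B_n$, and that each vertex of $B_t$ starts a directed path with $t$ arcs passing through $K_{t-1},\dots,K_0$.

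We define the sets $\{\tau=e\}$ in increasing order of $e$. On reaching the turn $e$, the set $Z_e=\{\tau<e\}$ is known. Put $R_e=\{p\le e\}\setminus Z_e$. Call $u\in R_e$ \emph{$j$-clean} if it has a $j$-path with all other vertices in $Z_e$. We maintain an acyclic set $A\subseteq R_e$ of $e$-clean vertices such that each $u\in R_e$ satisfies one of the following:
\begin{enumerate}[label=(\arabic*)]
\item $u$ is $e$-clean;
\item $u$ has a $(-\sigma_e)$-neighbour in $A$;
\item $u$ has an $(e-1)$-clean $\sigma_e$-neighbour in $A$.
\end{enumerate}
For $e=0$, all of $R_e$ satisfies (1), and we take $A=\varnothing$.

Let $e'$ be the next turn and put $n=e'-e$. By symmetry, assume that $\sigma_{e+1}=\dots=\sigma_{e'}=+$. Let $F^1$ consist of $A$ and the vertices of $R_e$ with an out-neighbour in $A$. Run the procedure on $F^1$ with $B_0=A$, and call the output $K^1,A^1$.

Let $F^2$ be the set of vertices of $R_e\setminus F^1$ with no in-neighbour in $A^1$. A vertex of $F^2$ satisfies (1) or (3). In case (3), the in-neighbour in question lies in $A\setminus A^1\subseteq K^1$. So every vertex of $F^2$ has an $e$-path with all other vertices in $Z_e\cup K^1$. Run the procedure on $F^2$, starting from a maximal acyclic subset, and call the output $K^2,A^2$.

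Set $\tau=e$ on $K^1\cup K^2$, which gives (i). The new set $A$ is $A^1\cup A^2$. It is acyclic because no arc goes from $A^1$ to $A^2$. At the turn $e'$, in both runs, the vertices of $B_n$ are $e'$-clean and those of $B_{n-1}\cap B_n$ are also $(e'-1)$-clean. By \eqref{eq:peel}, all other remaining vertices of $F^1\cup F^2$ satisfy (2) or (3). The vertices of $R_e\setminus(F^1\cup F^2)$ satisfy (2), and those with $p(u)=e'$ satisfy (1). So the invariant is maintained. At the end, set $\tau=l$ on $R_l$.

If $R_l\ne\varnothing$, the invariant shows that some vertex has an $l$-path. Take $p\equiv0$ and let the sign sequence vary. By (i), an oriented graph that avoids some oriented path with $t$ arcs has chromatic number at most $2t$.

To prove (ii), split $R_e$ into three classes according to the first of (1)--(3) that holds. The set $A$ lies in the first class. Put $i=e+1$ for the second class and $i=e$ for the other two. Every vertex then has an $i$-path that meets its own class only in that vertex. Hence, within one class, the vertices with no $j$-path span no copy of $x_j\cdots x_i$. By the previous paragraph they need at most $2(j-e)$ colours.
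\end{proof}

We shall apply Lemma~\ref{lem:graded} to $O(\log k)$ sets in succession, each obtained from Theorem~\ref{thm:FLC}. Their colours can be shared because, at a turn, an edge of either direction extends a path.

\begin{proof}[\bfseries Proof of Lemma~\ref{lem:path}]
Fix a host $D$ and put $\Lambda=\lceil31\log(k+1)\rceil$. For $Z\subseteq V(D)$, call $v\notin Z$ \emph{$j$-ready for $Z$} if, for every $X\subseteq V(D)\setminus Z$ with $v\in X$ and $|X|\le k-j$, some copy of $x_j\cdots x_0$ in $D$ starts at $v$ and meets $X$ only in $v$. Every vertex outside $Z$ is $0$-ready, and $v$ remains $j$-ready when other vertices are added to $Z$.

It suffices to find $Z$ with $\chi(Z)\le(2+\eps)l+C\beta\log^4k$ for which all vertices outside $Z$ are $l$-ready. Any copy of $T'$ in $D-Z$ then extends to $T$. We use two rules.

\emph{Extension.} Let $u_j\cdots u_i$ be a copy of $x_j\cdots x_i$ in $D-Z$, with $u_i$ being $i$-ready for $Z$. Then $u_j$ is $j$-ready for $Z\cup\{u_i,\dots,u_{j-1}\}$. To see this, apply the readiness of $u_i$ to $X\cup\{u_i,\dots,u_{j-1}\}$.

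\emph{Sweep.} Suppose that each vertex of a set $Y$ is $t$-ready for $Z$ for some $t\in[i,j]$. Then there is $S\subseteq Y$ with $\chi(S)\le(j-i)\Lambda$ such that all vertices of $Y\setminus S$ are $j$-ready for $Z\cup S$. It is enough to advance a set $Y$ of $t$-ready vertices by one step. Suppose by symmetry that $\sigma_{t+1}=+$. Let $L$ be the set of vertices of $Y$ with fewer than $k$ out-neighbours in $Y$, and take an absorbing set $S$ of $D[L]$ from Theorem~\ref{thm:FLC}. For $v\in Y\setminus S$ and any admissible $X$, the vertex $v$ has an out-neighbour $u\in Y\setminus X$. Now apply the readiness of $u$ for $Z$ to $X\cup\{u\}$.

Choose an integer $q\ge\max\{2,9/\eps\}$. If $l<100q^4\Lambda^3\beta$, one sweep from $0$ to $l$ suffices. Otherwise put
\[
G=q\Lambda,\qquad N=qG,\qquad s=\lfloor l/(N+1)\rfloor .
\]
Then $s\ge N$ and $4G\beta\le s/q$. For $0\le i\le N$, let $c(0,i)$ be the first turn that is at least $is$, and let $c(g+1,i)$ be the third turn after $c(g,i)$. Consecutive turns differ by at most $\beta$, so for $0\le g\le G$ we have
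\[
is\le c(g,i)\le is+s/q<l .
\]

We enlarge $Z$ in rounds $g=0,\dots,G-1$. Before round $g$, every $v\notin Z$ has an integer \emph{rank} $r(v)\in[gq,N]$ and is $c(g,r(v))$-ready for $Z$. Initially $Z=\varnothing$ and all ranks are $0$. A round has three steps.

\emph{Step 1.} Sweep the vertices of rank below $(g+1)q$ up to $c(g,(g+1)q)$. Call the set produced $J_g$. Then $\chi(J_g)\le(q+1)s\Lambda$.

\emph{Step 2.} Apply Lemma~\ref{lem:graded} to $D[J_g]$ with $p(u)=c(g,r(u))$. Put $u$ in $J_g^i$ if $i\le N$ is largest with $c(g,i)\le\tau(u)$. Note that $i\ge r(u)$. By part (i) of that lemma, $\chi(J_g^i)\le2(1+1/q)s$ for $i<N$. Let $e_i$ be the second turn after $c(g,i)$. Let $W_g^i$ be the set of vertices of $J_g^i$ that lack an $(e_i-1)$-path or lack an $e_i$-path. By part (ii), $\chi(W_g^i)\le24\beta$.

\emph{Step 3.} Suppose that $v\notin Z\cup J_g$ is adjacent to $u\in J_g^i\setminus W_g^i$. Since $\sigma_{e_i}\ne\sigma_{e_i+1}$, the vertex $u$ is a $\sigma_{e_i}$-neighbour or a $\sigma_{e_i+1}$-neighbour of $v$. By extension, $v$ is $e_i$-ready or $(e_i+1)$-ready for $Z\cup J_g$.

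Define the new rank of each $v\notin Z\cup J_g$ as the maximum of $r(v)$, $(g+1)q$, and all $i$ for which $v$ has such a neighbour $u$. A vertex of new rank $i$ is $t$-ready for $Z\cup J_g$ for some $t\in[c(g,i),c(g+1,i)]$. For each $i$, sweep the vertices of new rank $i$ up to $c(g+1,i)$. This produces a set $S_g^i$ with $\chi(S_g^i)\le3\beta\Lambda$. Add $J_g$ and all the sets $S_g^i$ to $Z$.

After the last round every rank is $N$. A final sweep makes all remaining vertices $l$-ready, at a cost of $(l-Ns)\Lambda\le2s\Lambda$ colours.

It remains to colour the sets $J_g^i\setminus W_g^i$. Take $N+G$ disjoint palettes of $\lfloor2(1+1/q)s\rfloor$ colours, numbered from $0$, and one special palette of $(q+1)s\Lambda$ colours. Colour $J_g^i\setminus W_g^i$ from palette $i+g$ if $i<N$, and from the special palette if $i=N$.

Sets from the same round use different palettes. Suppose that $u\in J_g^i\setminus W_g^i$ is adjacent to $v\in J_{g'}^{i'}$, where $g<g'$. Then $v$ had rank at least $i$ after round $g$, so $i'\ge i$. Moreover $i<N$, since vertices of rank $N$ take no part in Step 1. Thus $u$ and $v$ do not share a palette, and the colouring is proper.

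Give new colours to all the sets $W_g^i$ and $S_g^i$ and to the final sweep. Since $Ns\le l$, we obtain
\begin{align*}
\chi(Z)&\le2(1+1/q)(N+G)s+(q+3)s\Lambda+27G(N+1)\beta\Lambda\\
&\le(2+5/q)l+3l/q+l/q\le(2+\eps)l .\qedhere
\end{align*}
\end{proof}

\section{Proofs of Theorems~\ref{thm:absorb} and~\ref{thm:stable}}\label{sec:absorb}

Following \cite{FLC}, we round a fixed point by the local lemma, and handle large in-degrees by a layering. We need three standard tools. The first is Brouwer's theorem, that a continuous map of $[0,1]^n$ to itself has a fixed point. The other two can be found in \cite{AS}.

\begin{lemma}[Lov\'asz local lemma]\label{lem:lll}
Consider finitely many events determined by independent random variables. Suppose that each has probability at most $p$ and shares variables with at most $m$ of the events, itself included. If $epm\le1$, then with positive probability none of them occurs.
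\end{lemma}

\begin{lemma}[Talagrand's inequality]\label{lem:tal}
Let $X$ be a nonnegative integer-valued function of finitely many independent trials. Suppose that changing one trial changes $X$ by at most $1$, and that whenever $X\ge s$, the outcomes of some $2s$ or fewer trials already force $X\ge s$. Then, for all integers $s\ge1$ and all $\lambda\ge0$,
\[
\PP(X\le s-\lambda)\,\PP(X\ge s)\le\exp\bigl(-\lambda^2/(8s)\bigr).
\]
\end{lemma}

In \cite{FLC} the odd and even levels are treated separately, which doubles the number of colours. We use the same levels but discard only every $q$th one, as in the shifting technique of Baker \cite{Baker}. Call $H$ \emph{$h$-banded} if $V(H)$ has a partition into \emph{bands} $V_1,\dots,V_r$ such that $\Delta^-(H[V_j])\le h$ for all $j$, and no arc goes from $V_j$ to $V_i$ with $i<j$.

\begin{lemma}\label{lem:bands}
Let $d\ge1$, $q\ge2$ and $\Delta^+(D)\le d$. Then $V(D)$ has a partition into sets $B_1,\dots,B_q$ such that each $D-B_i$ is $(d+1)^q$-banded.
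\end{lemma}

\begin{proof}
Let $w_v=\sum_{r\ge0}(d+1)^{-r}n_r(v)$, where $n_r(v)$ counts the directed walks of length $r$ ending at $v$. The series converges since $n_r(v)\le|D|d^r$. We have $w_v\ge1$ and
\[
\sum_{u\to v}w_u=(d+1)(w_v-1)<(d+1)^{\ell(v)+2},\qquad\text{where }\ell(v)=\lfloor\log_{d+1}w_v\rfloor .
\]
Hence $u\to v$ implies $\ell(v)\ge\ell(u)-1$. Also, fewer than $(d+1)^q$ in-neighbours $u$ of $v$ have $\ell(u)\ge\ell(v)-q+2$. Put $B_i=\{v:\ell(v)\equiv i\pmod q\}$. The bands of $D-B_i$ are the maximal runs of consecutive remaining values of $\ell$, in increasing order.
\end{proof}

The next lemma contains both theorems. Its parameter $t$ limits the size of tournaments in the selected sets.

\begin{lemma}\label{lem:rounds}
For every integer $q\ge2$ and every $\eta\in(0,1]$ there is $C$ with the following property. Let $d\ge1$, $a\ge C\log(d+2)$ and $0\le t<a$ be integers, and let $\Delta^+(D)\le d$. Then $D$ has disjoint sets $S_1,\dots,S_q$ such that
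\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Delta^+(D[S_i])\le(1+\eta)a$, and every tournament in $D[S_i]$ has at most $2((1+\eta)a-t)+2$ vertices;
\item for each $v\notin\bigcup_iS_i$ and all but at most one $i$, either $v$ has at least $a$ out-neighbours in $S_i$, or $D[S_i]$ contains a tournament on at least $2(a-t)$ vertices, at least half of which are out-neighbours of $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $B_1,\dots,B_q$ from Lemma~\ref{lem:bands} and put $h=(d+1)^q$. We choose the sets in turn, with $S_i$ inside the $h$-banded graph
$H=D-(B_i\cup S_1\cup\dots\cup S_{i-1})$.

For $v\in V(H)$, let $M_v$ be the set of vertices reached from $v$ by a directed path of length $1$ or $2$ in $H$. For $S\subseteq V(H)$, let $g_v(S)$ be the largest $j\ge0$ such that $S\cap M_v$ contains a tournament on $2j$ vertices, at least $j$ of which are out-neighbours of $v$. Put
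\[
X_v(S)=\max\bigl\{|N_H^+(v)\cap S|,\ g_v(S)+t\bigr\}.
\]
Adding or deleting one element of $S$ changes $X_v$ by at most $1$. If $X_v(S)\ge s$, then at most $2s$ elements of $S$ witness this. We shall find $S$ with
\begin{equation}\label{eq:load}
X_v(S)\ge a\quad(v\in V(H)\setminus S),\qquad X_v(S)\le(1+\eta)a\quad(v\in S),
\end{equation}
and take $S_i=S$.

This gives (ii), the exceptional index being the one with $v\in B_i$. It also gives the degree bound in (i). Finally, in a tournament on $2j+1$ vertices of $S$, a vertex $v$ of maximum out-degree has at least $j$ out-neighbours and reaches all other vertices in at most two steps. So $j+t\le X_v(S)\le(1+\eta)a$, which gives the rest of (i).

We decide $S$ one band at a time, starting from the last. For $v$ in the current band $V$, the set $M_v$ lies in $V$ and the bands already decided. Given $\mathbf x\in[0,1]^V$, put each $v\in V$ in $S$ independently with probability $x_v$. Let $\lambda=\lfloor\eta a/2\rfloor$ and $\pi_v(\mathbf x)=\PP(X_v\ge a+\lambda)$. The map
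\[
x_v\longmapsto\min\bigl\{1,\max\{0,\,x_v+\tfrac12-\pi_v(\mathbf x)\}\bigr\}\qquad(v\in V)
\]
is continuous, and we take $\mathbf x$ to be a fixed point. Then $\pi_v\ge1/2$ if $x_v<1$, and $\pi_v\le1/2$ if $x_v>0$.

Let $E_v$ be the event that $x_v<1$ and $X_v\le a$, or that $x_v>0$ and $X_v\ge a+2\lambda$. Lemma~\ref{lem:tal}, with $s=a+\lambda$ and $s=a+2\lambda$ respectively, gives
\[
\PP(E_v)\le4\exp\bigl(-\lambda^2/(16a)\bigr).
\]
The event $E_v$ depends on at most $d+d^2$ trials. A directed path between two vertices of $V$ stays in $V$, so each trial affects at most $h+h^2$ events. Thus Lemma~\ref{lem:lll} applies with $m=4(d+1)^{2q+2}$, provided that $C$ is large in terms of $q$ and $\eta$.

Fix an outcome of positive probability in which no $E_v$ occurs. In it, $v\in S$ implies $x_v>0$, and $v\notin S$ implies $x_v<1$. So \eqref{eq:load} holds on $V$, and later decisions do not affect it.
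\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{thm:absorb}]
Choose $q$ and $\eta$ with $2(1+\eta)q/(q-1)\le2+\eps$, and let $C'\ge1$ be the constant of Lemma~\ref{lem:rounds}. Apply that lemma with $t=0$ and $a=\lceil b/(q-1)+C'\log(d+2)\rceil$. Both alternatives in (ii) then give $a$ out-neighbours in $S_i$, so $S=\bigcup_iS_i$ is $b$-absorbing. By (i), every subgraph of $D[S_i]$ has average degree at most $2(1+\eta)a$. Hence
\[
\chi(S)\le q\bigl(2(1+\eta)a+1\bigr)\le(2+\eps)b+C\log(d+2)
\]
for a suitable $C$.
\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{thm:stable}]
We may assume that $a$ is large. Apply Lemma~\ref{lem:rounds} with $\eta=\theta/4$ and $t=\lfloor\gamma a\rfloor$, and put $d'=(1+\eta)a$. Then $\Delta^+(D[S_i])\le d'$, and every tournament in $D[S_i]$ has at most $2d'-2\gamma a+4\le(2-\gamma)d'$ vertices. By Lemma~\ref{lem:clique}(i),
\[
\chi(S_i)<(2-\theta)d'\le(2-\theta/2)a .
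\]

The first alternative in Lemma~\ref{lem:rounds}(ii) is (a). In the second, $v$ has at least $(1-\gamma)a$ out-neighbours in a tournament $K$ in $D[S_i]$ with $|K|\ge2(1-\gamma)a\ge(2-10\gamma)d'$. By Lemma~\ref{lem:clique}(ii), all but at most $d'/500$ vertices of $K$ are $a$-central in $S_i$. Since $(1-\gamma)a-d'/500\ge0.99a$, this gives (b).
\end{proof}

\end{document}
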